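# A SHORT PROOF OF THE EFFICIENCY OF TRANSFORM QUASI-SCORE FUNCTIONS

Claude

*Autonomous unpublished manuscript*

Merkouris showed that the quasi-score functions built from a complete set of transform kernels approximate the score function of a discrete time process arbitrarily closely in mean square. We derive this theorem from a single least squares identity. The identity compares the quasi-score directly with any linear combination of the uncentered kernels, so the completeness hypothesis can be used as it stands. There is no transfer of completeness to a conditional space and no interchange of a limit with an expectation. The same identity gives the exact approximation error, a necessary and sufficient condition for convergence, and the almost sure convergence of the martingale information.

**1. Introduction.** For many stochastic processes a conditional transform, such as the characteristic function, is explicit although the likelihood is not. Finitely many values of the transform determine a class of martingale estimating functions, and the theory of Godambe and Heyde [5] selects an optimal member, the quasi-score function. The main theorem of Merkouris ([7], Theorem 1) states that, for a complete set of kernels, these quasi-score functions approach the score function in $L^2$ as more values are used. Its proof also yields that their conditional efficiency tends to one almost surely.

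The geometry behind this result is well established. For independent observations, linear approximation of the score by transform kernels was studied by Feuerverger and McDunnough [4] and Brant [1]. For discretely observed diffusions, Kessler [6] identified the optimal martingale estimating function as a projection of the score in the $L^2$ space of the transition law; see Sørensen [9]. In the generalized method of moments, spanning conditions for efficiency were given by Newey [8] and Carrasco and Florens [2].

The proof in [7] moves the completeness hypothesis from the ordinary $L^2$ norm to a conditional norm, proves almost sure convergence there, and then returns to the ordinary norm. We show that this round trip is unnecessary. The residual of the quasi-score is conditionally orthogonal to the constants and to the kernels themselves. Its ordinary norm is therefore at most the error of any approximation of the score by kernels, and completeness says that this error can be made small. Bounding an error by means of an orthogonal residual is the classical least squares argument, familiar in numerical analysis from Céa [3]. Our contribution is only the shorter route to the theorem.

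Section 2 fixes the setting. Section 3 contains the theorem, its proof and remarks on its scope. Section 4 compares the proof with earlier ones, and Section 5 gives two examples.

## 2. Transform quasi-score functions.

2.1. *The setting.* Let $Y_1,\ldots,Y_n$ be observations in a Euclidean space, let $\mathcal F_j=\sigma(Y_1,\ldots,Y_j)$, and let $\mathcal F_0$ be trivial. Fix the parameter value $\theta$. We take $\theta$ scalar and the kernels $g_t$, $t\in T$, real valued. Remark 3 covers vector parameters and complex kernels.

Write $\|X\|=(E|X|^2)^{1/2}\in[0,\infty]$, and $L^2(\mathcal F_j)$ for $L^2(\Omega,\mathcal F_j,P_\theta)$. A subset of an $L^2$ space is *complete* if its linear span is dense. Let $E_{j-1}$ denote integration against the conditional density $f_\theta(\cdot\mid Y_1,\ldots,Y_{j-1})$ of $Y_j$, with the past held fixed. Thus $\mathcal F_{j-1}$-measurable variables act as constants under $E_{j-1}$, and $E(E_{j-1}X)=EX$ for every $\mathcal F_j$-measurable $X\ge0$.

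The score function and the conditional transform are

$$S_n=\sum_{j=1}^n s_j,\qquad s_j=\frac{\partial}{\partial\theta}\log f_\theta(Y_j\mid Y_1,\ldots,Y_{j-1}),\qquad c_j(t)=E_{j-1}g_t(Y_j).$$

We keep the standing assumptions of [7]. Each $s_j$ is square integrable, each $g_t(Y_j)$ has a finite conditional second moment, and differentiation under the integral sign is allowed. With a dot denoting $\partial/\partial\theta$, the last assumption reads

$$E_{j-1}s_j=0,\qquad E_{j-1}[g_t(Y_j)s_j]=\dot c_j(t).\tag{1}$$

2.2. *The quasi-score and its information.* Fix points $t_1,t_2,\ldots$ in $T$. For a given $k$, put

$$\mathbf g_j=(g_{t_1}(Y_j),\ldots,g_{t_k}(Y_j))',\qquad \mathbf c_j=E_{j-1}\mathbf g_j,\qquad V_j=E_{j-1}[\mathbf g_j(\mathbf g_j-\mathbf c_j)'],$$

so that $V_j$ is the conditional covariance matrix of $\mathbf g_j$. The transform quasi-score function $G^*_{n,k}=G_n^*(t_1,\ldots,t_k)$ is

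$$G^*_{n,k}=\sum_{j=1}^n q_{jk},\qquad q_{jk}=(\mathbf g_j-\mathbf c_j)'\mathbf w_j,\qquad V_j\mathbf w_j=\dot{\mathbf c}_j,\tag{2}$$

where $\mathbf w_j$ is $\mathcal F_{j-1}$-measurable. In [7] the matrix $V_j$ is taken to be invertible, but this is not needed (Remark 4). The weights displayed there have the opposite sign. The sign affects neither the estimating equation nor the information, and the one in (2) is the one for which the limit is $S_n$ rather than $-S_n$.

The conditional Fisher information and the martingale information of the quasi-score are

$$I_{S_n}=\sum_{j=1}^nE_{j-1}s_j^2,\qquad I_{G^*_{n,k}}=\sum_{j=1}^nE_{j-1}q_{jk}^2.$$

The conditional efficiency is $I_{G^*_{n,k}}/I_{S_n}$, defined where $I_{S_n}>0$.

## 3. Approximation of the score function.

3.1. *The theorem.* Let $\mathcal U_{jk}$ be the set of variables $a_0+\mathbf a'\mathbf g_j$ with $\mathcal F_{j-1}$-measurable coefficients $a_0$ and $\mathbf a$. These sets increase with $k$, and $\mathcal U_{jk}$ contains both $0$ and $q_{jk}$. Put

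$$d_{jk}=\inf\{\|s_j-u\|:u\in\mathcal U_{jk}\}\le\|s_j\|.$$

THEOREM 1. *For every $k$,*

$$\|S_n-G^*_{n,k}\|^2=E\bigl(I_{S_n}-I_{G^*_{n,k}}\bigr)=\sum_{j=1}^nd_{jk}^2.\tag{3}$$

*Suppose that for each $j$ the set $\{g_{t_1}(Y_j),g_{t_2}(Y_j),\ldots\}$ is complete in $L^2(\mathcal F_j)$, or merely that $d_{jk}\to0$ as $k\to\infty$. Then $G^*_{n,k}\to S_n$ in $L^2$ and $I_{G^*_{n,k}}\uparrow I_{S_n}$ a.s. In particular, the conditional efficiency tends to one a.s. on $\{I_{S_n}>0\}$.*

PROOF. Let $r_{jk}=s_j-q_{jk}$. By (1) and (2),

$$E_{j-1}r_{jk}=0,\qquad E_{j-1}(\mathbf g_jr_{jk})=\dot{\mathbf c}_j-V_j\mathbf w_j=\mathbf 0.$$

Thus $r_{jk}$ is conditionally orthogonal to $q_{jk}-u$ for every $u\in\mathcal U_{jk}$, and

$$E_{j-1}(s_j-u)^2=E_{j-1}r_{jk}^2+E_{j-1}(q_{jk}-u)^2.\tag{4}$$

Taking expectations gives $\|r_{jk}\|\le\|s_j-u\|$, with equality at $u=q_{jk}$, so $\|r_{jk}\|=d_{jk}$. The variables $r_{1k},\ldots,r_{nk}$ are therefore square integrable martingale differences, and their orthogonality gives $\|S_n-G^*_{n,k}\|^2=\sum_jd_{jk}^2$. Every finite linear combination of the kernels lies in $\mathcal U_{jk}$ for all large $k$, so completeness gives $d_{jk}\to0$. This proves the convergence in $L^2$.

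For the information, take $u=0$ in (4) and sum over $j$:

$$I_{S_n}-I_{G^*_{n,k}}=\sum_{j=1}^nE_{j-1}r_{jk}^2\ge0.$$

The mean of this difference is $\sum_jd_{jk}^2$, which completes (3). The difference is nonincreasing in $k$, by (4) with $u=q_{j,k-1}$. Its limit is nonnegative and has mean at most $\inf_k\sum_jd_{jk}^2=0$, so the limit is zero a.s. $\square$

3.2. *Scope of the theorem.* By (3), the condition that $d_{jk}\to0$ for all $j$ is necessary as well as sufficient for convergence in $L^2$. This weaker condition is useful. If linear combinations have constant coefficients, completeness in $L^2(\mathcal F_j)$ forces the whole past to be a.s. a function of $Y_j$. If $\mathcal F_{j-1}$-measurable coefficients are allowed in the definition of completeness, that restriction disappears, and $d_{jk}\to0$ is again immediate. The first two remarks cover the other natural meanings of the hypothesis in [7].

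REMARK 1. It suffices that the kernels be complete in $L^2(\mu_j)$, where $\mu_j$ is the marginal law of $Y_j$. The events $A\cap\{Y_j\in B\}$, with $A\in\mathcal F_{j-1}$ and $B$ Borel, form a $\pi$-system that contains $\Omega$ and generates $\mathcal F_j$. Their indicators therefore span a dense subspace of $L^2(\mathcal F_j)$. If $p$ is a finite linear combination of kernels, then $1_Ap(Y_j)\in\mathcal U_{jk}$ for large $k$, and

$$\|1_A1_B(Y_j)-1_Ap(Y_j)\|\le\|1_B-p\|_{L^2(\mu_j)}.$$

The right side can be made arbitrarily small, so $d_{jk}\to0$.

REMARK 2. It also suffices that, for almost every past, the kernels and the constant $1$ be complete in the $L^2$ space of the conditional law of $Y_j$. At a fixed past, (4) holds for all real $a_0$ and $\mathbf a$, so $E_{j-1}r_{jk}^2\to0$ a.s. Since $E_{j-1}r_{jk}^2\le E_{j-1}s_j^2$, dominated convergence gives $d_{jk}\to0$.

REMARK 3. For a vector parameter, $\dot{\mathbf c}_j$ and $\mathbf w_j$ have one column for each coordinate of $\boldsymbol\theta$. For each fixed vector $\boldsymbol\lambda$, the proof applies to $\boldsymbol\lambda'\mathbf s_j$ with weights $\mathbf w_j\boldsymbol\lambda$. Coordinate vectors give the convergence in $L^2$. Together with their pairwise sums, they give a.s. convergence of every entry of the information matrix. The ratio of determinants then tends to one a.s. where $\mathbf I_{\mathbf S_n}$ is nonsingular.

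Complex kernels may be split into real and imaginary parts. Alternatively, put $V_j=E_{j-1}[\overline{\mathbf g}_j(\mathbf g_j-\mathbf c_j)']$ and $V_j\mathbf w_j=\overline{\dot{\mathbf c}_j}$. Then $E_{j-1}(\overline{\mathbf g}_jr_{jk})=\mathbf 0$, and the proof holds with squared moduli in place of squares.

REMARK 4. The equation for $\mathbf w_j$ in (2) is solvable even when $V_j$ is singular. Fix the past. If $V_j\mathbf a=\mathbf 0$, then $\mathbf a'\mathbf g_j$ is conditionally a.s. constant, so $\mathbf a'\dot{\mathbf c}_j=0$ by (1). Hence $\dot{\mathbf c}_j$ lies in the range of the symmetric matrix $V_j$. One may take $\mathbf w_j=V_j^+\dot{\mathbf c}_j$, where the Moore–Penrose inverse $V_j^+=\lim_{\varepsilon\downarrow0}(V_j^2+\varepsilon I)^{-1}V_j$ is $\mathcal F_{j-1}$-measurable.

**4. Comparison with earlier proofs.** The proof of mean square convergence in [7] has four stages.

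(i) The quasi-score is represented as a projection onto a direct sum of spaces with random coefficients (Lemma 1 there).

(ii) Completeness of the kernels in the ordinary norm is converted into a.s. completeness of the centered kernels, in the conditional norm, among variables of conditional mean zero.

(iii) Monotonicity of nested projections (Remark 3 there) and an approximation argument give a.s. convergence of the conditional errors.

(iv) This convergence is carried under the expectation to recover convergence in the ordinary norm.

The proof in Section 3.1 retains the elementary content of (i), namely the normal equations and the orthogonality of martingale differences. Stages (ii)–(iv) are replaced by taking the expectation of (4) at a fixed $k$. This works because $\mathcal U_{jk}$ contains both the quasi-score term and the uncentered approximants that the hypothesis supplies. Monotonicity enters only in the additional statement about information.

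An argument based on the projection theorem of Kessler [6, 9] starts from completeness at each fixed past and must still pass to the limit under the expectation. That is essentially the argument of Remark 2, for which we claim no novelty. To reach the hypothesis of [7], or that of Remark 1, it would also need stage (ii). The criterion of Carrasco and Florens [2] is the analogue of the condition $d_{jk}\to0$. It concerns asymptotic variances and is derived through a reproducing kernel Hilbert space.

**5. Examples.** The first example checks the hypothesis for the characteristic function. The second shows a complication in stage (iii) that the present proof avoids.

EXAMPLE 1. *The characteristic function.* Let the observations be real, and take the kernels $\cos(\tau_ly)$ and $\sin(\tau_ly)$, where $\tau_1,\tau_2,\ldots$ enumerate the positive rationals. As is well known, they are complete in $L^2(\mu)$ for every probability measure $\mu$. Indeed, if $\varphi$ is orthogonal to all of them, the Fourier transform of the finite signed measure $\varphi\,d\mu$ is continuous and vanishes on a dense set, so $\varphi=0$ $\mu$-a.e. By Remark 1, Theorem 1 applies with these kernels to every real valued process satisfying the assumptions of Section 2.1.

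EXAMPLE 2. *A Gaussian autoregression.* Let $Y_j=\theta Y_{j-1}+\varepsilon_j$, with $Y_0=0$ and independent standard normal errors, so that $s_j=Y_{j-1}\varepsilon_j$. Use the first $m$ pairs of kernels from Example 1. Let $\delta_m$ be the distance, in $L^2$ of the standard normal law, from the function $x$ to the span of

$$1,\quad\cos(\tau_lx),\quad\sin(\tau_lx),\qquad l\le m.$$

This span is invariant under translation, so (4) gives

$$E_{j-1}r_{j,2m}^2=\delta_m^2Y_{j-1}^2.$$

For $n\ge2$ the conditional efficiency is therefore $1-\delta_m^2$, and it tends to one by Example 1.

Each $\delta_m$ is positive, because the span is finite dimensional and consists of bounded functions. Since $Y_{j-1}$ is unbounded for $j\ge2$, no nonrandom number of kernels makes the conditional error a.s. smaller than a prescribed constant. The number of kernels chosen in stage (iii) must thus be allowed to depend on the past. No such choice occurs in the proof of Theorem 1.
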